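\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ins}{\int_{\Sigma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\parindent=0pt

\title[Minimal discs in positive curvature]{On a sharp stability criterion for minimal discs in positive curvature and Nitsche's uniqueness theorem.}
\author{Claude}
\date{Autonomous unpublished manuscript}

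\thanks{2020 \textit{Mathematics Subject classification:} 53A10, 53C42, 58E12, 35P15.}

\begin{abstract}
We prove that a minimal disc of any codimension, in any manifold with sectional curvature at most $\kappa>0$, is stable provided that $\int(2\kappa-K)\leq 2\pi$. The constant is optimal. It was obtained by Barbosa and do Carmo in the round three-sphere, while in spheres of higher dimension the criterion seems to have been known only with $4\pi/3$ in place of $2\pi$. We also bound the first Jacobi eigenvalue from below and identify the borderline case. As an application we find a counterpart in positive curvature of Nitsche's uniqueness theorem for the Plateau problem. The proofs rest on the Alexandrov isoperimetric inequality and on a weighted level set argument.
\end{abstract}

\maketitle
{\bf Keywords}: Stable minimal surfaces, Alexandrov's isoperimetric inequality, Plateau problem.

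\section{Introduction}
Let $\M$ be a smooth Riemannian manifold of dimension $n\geq 3$, with sectional curvature at most $\kappa$ for some $\kappa>0$. Let $\Sigma$ be a compact disc, minimally immersed in $\M$ and smooth up to the boundary. We write $K$ for its Gaussian curvature, $|\Sigma|$ for its area and $\II$ for its second fundamental form. Integrals over $\Sigma$ are taken with respect to the area. For a normal field $s$ which vanishes on $\pa\Sigma$, the second variation of the area is
\begin{equation}\label{Q}
Q(s)=\ins\left(|\nabla s|^2-|\II^s|^2-\mathcal R(s,s)\right).
\end{equation}
Here $\nabla$ is the normal connection, $\II^s=\langle \II,s\rangle$, and $\mathcal R(Y,Z)=\sum_{i}\langle R(Y,e_i)e_i,Z\rangle$, where $R$ is the curvature tensor of $\M$ and $e_1,e_2$ is an orthonormal basis of $T\Sigma$.

\medskip
After their work \cite{BdC1} on $\R^3$, Barbosa and do Carmo proved in \cite{BdC2} that, if $\M$ is the three-sphere of curvature $\kappa$, then $Q$ is positive whenever
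\begin{equation}\label{bdc}
\ins(2\kappa-K)<2\pi.
\end{equation}
A totally geodesic hemisphere shows that $2\pi$ cannot be increased. Their proof applies the Faber--Krahn inequality to the metric obtained by multiplying the induced one by $2\kappa-K$. In higher codimension the curvature of this metric obeys a worse bound, and the method yields \eqref{bdc} in spheres only with the constant $4\pi/3$, see Hoffman and Osserman \cite{HO} and Sakaki \cite{Sak}. If the ambient curvature is not constant, the same computation also involves derivatives of $R$. As far as we know, it has remained open whether $2\pi$ is the correct constant in $\mathbb S^n$ for $n\geq 4$. We show that it is, and that the upper bound on the curvature of $\M$ is the only assumption needed.

\begin{definition}
Let $\lambda_1(\Sigma)$ be the infimum of $Q(s)$ among the normal fields which vanish on $\pa\Sigma$ and satisfy $\ins|s|^2=1$. The disc is \underline{stable} if $\lambda_1(\Sigma)\geq0$ and \underline{strictly stable} if $\lambda_1(\Sigma)>0$.
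\end{definition}

\begin{theorem}\label{thm1}
Let $\M$ have sectional curvature at most $\kappa>0$ and let $\Sigma$ be a minimally immersed compact disc such that
\begin{equation}\label{hyp}
\ins(2\kappa-K)\leq 2\pi.
\end{equation}
Then
\begin{equation}\label{main}
\lambda_1(\Sigma)\,|\Sigma|\geq 4\pi-2\ins(2\kappa-K).
\end{equation}
Equality in \eqref{main} is possible only if $\Sigma$ is totally geodesic and isometric to a hemisphere of curvature $\kappa$. In particular $\Sigma$ is stable, and with this one possible exception it is strictly stable.
\end{theorem}

The scheme of the proof is borrowed from the proof of the Alexandrov inequality given by Bartolucci and Castorina \cite{BC}, which develops a method of Bandle \cite{Band0}, \cite{Band}. There, an auxiliary function with Dirichlet boundary data is attached to a subsolution of a Liouville equation, and the unwanted part of the curvature is moved into a weight. The isoperimetric inequality on the level sets then produces a monotone quantity.

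In our problem the unknown $s$ is a vector, and passing at once to $|s|$ loses the sharp constant. We therefore estimate $\II^s$ first, by H\"ormander's inequality for $\ov\pa$. Positive curvature works against that inequality, and we correct it by twisting $\ov\pa$ with a vector field $V$ of prescribed divergence. The difficulty is that the twist has a cost, and near a hemisphere there is no room to pay for it. We overcome this by letting $V$ depend on $s$ through an auxiliary Dirichlet problem. What remains is a scalar inequality with weight $1/w$, where $w$ contains the whole curvature defect $\kappa-K$. This is settled by Bandle's argument, using only the total mass and a lower bound of $w$. The use of $\ov\pa$ in the second variation of minimal surfaces goes back to Micallef \cite{Mic}, see also \cite{EM}.

\medskip
The second half of the paper concerns the Plateau problem. For a smooth regular Jordan curve $\Gamma\subset\M$, let $L(\Gamma)$ be its length and $\mathcal T(\Gamma)$ its total curvature, that is, the integral of the norm of its curvature vector. Nitsche \cite{Nit} proved that an analytic curve in $\R^3$ with $\mathcal T(\Gamma)\leq4\pi$ bounds only one minimal disc. We refer to \cite{LJ} for smooth curves and for the hyperbolic three-space, and to \cite{EWW} for embeddedness. A class of three-balls of non constant curvature has recently been treated in \cite{ALLS}. We are not aware of a sharp result of this kind under a positive curvature bound. In that setting the length has to play a role, and large solutions have to be excluded, since a circle in a sphere bounds two caps.

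\begin{definition}
Let $D\subset\C$ be the open unit disc. A \underline{minimal disc spanning $\Gamma$} is a map $X\in C^0(\ov D,\M)\cap C^\infty(D,\M)$ of finite energy, harmonic and weakly conformal, which sends $\pa D$ monotonically onto $\Gamma$. Branch points are allowed. Maps which differ by a conformal or anticonformal automorphism of $D$ are identified.
\end{definition}

\begin{theorem}\label{thm2}
Let $\M$ be complete, with sectional curvature at most $\kappa>0$ and injectivity radius at least $\pi/\sqrt\kappa$. Let $\Gamma$ be a smooth regular Jordan curve, not a geodesic, such that
\begin{equation}\label{nit}
\mathcal T(\Gamma)^2+4\kappa\, L(\Gamma)^2\leq 16\pi^2.
\end{equation}
Then there is exactly one minimal disc spanning $\Gamma$ with area less than $2\pi/\kappa$. It has no branch points and is strictly stable.
\end{theorem}

The theorem applies in particular to the round sphere of any dimension. There, \eqref{nit} says that the total curvature of $\Gamma$ is at most twice that of a circle of the same length.

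\begin{remark}
The constants in \eqref{hyp} and \eqref{nit} cannot be improved, see Examples 1, 2 and 3. These examples concern the two extreme regimes, where $\kappa|\Sigma|$ is close to $0$ or to $2\pi$. We do not claim that the criteria are optimal for each intermediate value of the area. Example 4 shows that Theorem \ref{thm1} fails for annuli.
\end{remark}

Section \ref{sec2} contains two inequalities which hold on abstract discs. Theorem \ref{thm1} is proved in section \ref{sec3} and Theorem \ref{thm2} in section \ref{sec4}. The examples are collected in section \ref{sec5}. All the statements are scale invariant, so we take $\kappa=1$ in the proofs.

\section{Preliminary estimates: the Alexandrov inequality and two weighted inequalities.}\label{sec2}

We need the following case of the Alexandrov--Bol inequality \cite{Ale}, \cite{Bol}, \cite{Band}. It follows from the main theorem of \cite{BC}, which also characterizes the equality.

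\begin{theorem}\label{AB}
Let $e^u|dz|^2$ be a metric on $\ov D$. Assume that $e^u\in C^\infty(\ov D)$ and that $u-\sum_j2m_j\log|z-z_j|$ is smooth in $D$, for finitely many $z_j\in D$ and $m_j>0$. If $K\leq K_0$ for some $K_0\geq0$, then the area $A$ and the boundary length $L$ satisfy
$$
L^2\geq A(4\pi-K_0A).
$$
If $K_0=1$, $e^u>0$ on $\ov D$ and equality holds, then the disc is isometric to a cap of the unit sphere.
\end{theorem}

Set $I(A)=A(4\pi-A)$. Let $\Sigma$ be a compact disc with a smooth metric, $K\leq1$ and $|\Sigma|\leq 2\pi$. Then every smooth open set $U\Subset\Sigma\setminus\pa\Sigma$ satisfies
\begin{equation}\label{iso}
L(\pa U)^2\geq I(|U|).
\end{equation}
Indeed, for connected $U$ we fill in the holes and use that $I$ increases on $[0,2\pi]$. The general case follows from $I(A_1+A_2)\leq I(A_1)+I(A_2)$.

\begin{proposition}\label{prop1}
Let $\Sigma$ be a compact disc with a smooth metric and $K\leq1$. Let $w\geq1$ be smooth, with $\ins w\leq2\pi$, and let $\Lambda$ be the best constant in
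\begin{equation}\label{weighted}
\ins\frac{|\nabla f|^2}{w}\geq\Lambda\ins f^2,\qquad f\in H^1_0(\Sigma).
\end{equation}
Then $\Lambda\geq2$. If $\Lambda=2$, then $w\equiv1$ and $\Sigma$ is isometric to a unit hemisphere.
\end{proposition}

\begin{proof}
Note that $|\Sigma|\leq2\pi$. Let $f$ be the positive Dirichlet eigenfunction, so that $-\dv(w^{-1}\nabla f)=\Lambda f$, and put $t_+=\max f$. For $t\in[0,t_+]$ define
$$
A(t)=|\{f>t\}|,\qquad m(t)=\int_{\{f>t\}}w,\qquad F(t)=\int_{\{f>t\}}f,\qquad N(t)=2\pi-m(t).
$$
Almost everywhere on $\{\nabla f=0\}$ we have $\nabla^2f=0$, so the equation forces this set to have measure zero. By the coarea formula the four functions are absolutely continuous. Moreover, for a.a. $t$,
$$
-A'=\int_{\{f=t\}}\frac{d\ell}{|\nabla f|}>0,\qquad -m'=\int_{\{f=t\}}\frac{w\,d\ell}{|\nabla f|},\qquad F'=tA'.
$$
At a regular value, the equation gives $\int_{\{f=t\}}w^{-1}|\nabla f|\,d\ell=\Lambda F(t)$. By \eqref{iso} and the Cauchy--Schwarz inequality,
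\begin{equation}\label{level}
I(A(t))\leq L(\{f=t\})^2\leq-\Lambda F(t)\,m'(t)\qquad\mbox{for a.a. }t.
\end{equation}
Consider the absolutely continuous function
$$
P(t)=\Lambda F(t)N(t)-t\,I(A(t)).
$$
It satisfies $P(0)=\Lambda F(0)N(0)\geq0$ and $P(t_+)=0$. Since $I'(A)=4\pi-2A=2N+2(m-A)$, we find
$$
P'=\big[-\Lambda Fm'-I(A)\big]+t\,(-A')\big[2(m-A)+(2-\Lambda)N\big].
$$
Suppose that $\Lambda\leq2$. We have $m\geq A$, and $N>0$ for $t>0$. Together with \eqref{level}, this shows that every term of $P'$ is non negative. Hence all of them vanish, and $P(0)=0$.

It follows that $\Lambda=2$, $w\equiv1$, $|\Sigma|=2\pi$, and that equality holds in \eqref{level} for a.a. $t$. By the Hopf lemma $L(\{f=t\})\to L(\pa\Sigma)$ as $t\to0$. Thus $\Sigma$ realizes the equality in Theorem \ref{AB}, and it is a cap of area $2\pi$.
\end{proof}

The second inequality is derived from H\"ormander's theorem \cite{Hor}, in the following form (see also \cite{Bern}). If $\varphi$ is smooth and strictly subharmonic on $\C$ and $g\in C^\infty_c(\C)$, then there is a solution of $U_{\bar z}=g$ such that
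\begin{equation}\label{hor}
\int_\C|U|^2e^{-\varphi}\,dxdy\leq\int_\C\frac{|g|^2}{\varphi_{z\bar z}}\,e^{-\varphi}\,dxdy.
\end{equation}

\begin{proposition}\label{prop2}
Let $\Sigma$ be a compact disc with a smooth metric, and let $V$ be a smooth vector field such that $w:=-K-\dv V$ is positive and $\ins w\leq2\pi$. Then every smooth, symmetric and trace free $2$-tensor $S$, compactly supported in the interior of $\Sigma$, satisfies
\begin{equation}\label{dbar}
\ins|S|^2\leq\ins\frac{|\dv S-S(V,\cdot)|^2}{w}.
\end{equation}
\end{proposition}

\begin{proof}
Identify the interior of $\Sigma$ with $(D,e^u|dz|^2)$, so that $-\Delta u=2Ke^u$. Write $S=\re(q\,dz^2)$. Let $V_1dx+V_2dy$ be the $1$-form dual to $V$, and put $v=\frac12(V_1+iV_2)$. Then
\begin{equation}\label{coord}
|S|^2=2e^{-2u}|q|^2,\qquad|\dv S-S(V,\cdot)|^2=4e^{-3u}|q_{\bar z}-vq|^2.
\end{equation}
Fix a disc $D'\Subset D$ containing the support of $q$. Since $\int_{D'}2we^u\,dxdy<4\pi$, there is a smooth, positive and rapidly decreasing function $\varrho$ on $\C$ which equals $2we^u$ on $D'$ and has integral at most $4\pi$. Let $\varphi=\frac1{2\pi}\log|\cdot|*\varrho$. Then
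$$
\Delta\varphi=\varrho,\qquad \varphi(z)\leq2\log(1+|z|)+C.
$$
The circular means of $|h|^2$ are non decreasing for any entire function $h$. Hence $h=0$ is the only entire function in $L^2(\C,e^{-\varphi})$.

Next solve $H_{\bar z}=v$ on $D'$. We have $\Delta(2\re H)=2e^u\dv V$, and so
$$
\Delta(u-2\re H)=2we^u=\Delta\varphi\quad\mbox{in }D'.
$$
After adding a holomorphic function to $H$, we may assume that $u-2\re H=\varphi$ in $D'$.

Let $U_0=qe^{-H}\in C_c^\infty(\C)$ and apply \eqref{hor} with $g=(U_0)_{\bar z}=e^{-H}(q_{\bar z}-vq)$. The difference $U-U_0$ is entire and belongs to $L^2(\C,e^{-\varphi})$, whence $U=U_0$. Since $\varphi_{z\bar z}=\frac12we^u$ in $D'$, the estimate \eqref{hor} reads
$$
\int_D|q|^2e^{-u}\,dxdy\leq2\int_D\frac{|q_{\bar z}-vq|^2}{w}\,e^{-2u}\,dxdy.
$$
By \eqref{coord}, this is \eqref{dbar}.
\end{proof}

\section{The proof of Theorem \ref{thm1}.}\label{sec3}

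{\bf Step 1.}\\
We begin by choosing the weight. Let $\mathfrak a=\frac12|\II|^2$. By the Gauss equation, $K+\mathfrak a$ is the sectional curvature of $\M$ on $T\Sigma$, so that $0\leq\mathfrak a\leq1-K$. Define
$$
\mu=\frac1{|\Sigma|}\left(2\pi-\ins(1-K)\right),\qquad w=1-K+\mu.
$$
The assumption \eqref{hyp} means that $\mu\geq1$, and the claim \eqref{main} means that $\lambda_1(\Sigma)\geq2\mu-2$. We have $w\geq\mu\geq1$ and $\ins w=2\pi$. Let $\Lambda\geq2$ be the constant of Proposition \ref{prop1} for this weight.

If $\Lambda=2$, then $\Sigma$ is a unit hemisphere, $\mu=1$ and $\II\equiv0$. In this case $Q(s)\geq\ins(|\nabla|s||^2-2|s|^2)\geq0$, which is \eqref{main}.

From now on $\Lambda>2$, and we show that \eqref{main} is strict. Fix $\beta$ with $2\mu/\Lambda<\beta<\mu$ and set
$$
k=1-\frac\beta w,\qquad b=1+\mu,\qquad\Theta=\Lambda\beta.
$$
Then $0<k<1$ on $\Sigma$ and $\Theta>2\mu\geq b$. By density, it is enough to prove that
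\begin{equation}\label{goal}
Q(s)\geq(\Theta-2)\ins|s|^2
\end{equation}
for each smooth normal field $s$ compactly supported in the interior of $\Sigma$.

\medskip
{\bf Step 2.}\\
We claim that, for every smooth vector field $V$ on $\Sigma$ with $-\dv V=b$,
\begin{equation}\label{step2}
Q(s)\geq\ins\left(|\nabla s|^2-k\,|\nabla s-V\otimes s|^2-2|s|^2\right).
\end{equation}
On $T\M$, along $\Sigma$, consider the symmetric bilinear form
$$
\mathcal P(Y,Z)=\sum_i\big(\langle Y,Z\rangle-\langle Y,e_i\rangle\langle Z,e_i\rangle\big)-\mathcal R(Y,Z).
$$
It is positive semidefinite, because the sectional curvature is at most $1$. If $Y$ is a unit tangent vector, then
$$
\mathcal P(Y,Y)=1-K-\mathfrak a,\qquad\mathcal P(Y,s)=-\mathcal R(Y,s),\qquad\mathcal P(s,s)=2|s|^2-\mathcal R(s,s).
$$
Let $S=\II^s$, which is trace free by minimality. The Codazzi equation gives
$$
(\dv S)(Y)-S(V,Y)=\sum_i\big\langle\II(e_i,Y),\nabla_{e_i}s-\langle V,e_i\rangle s\big\rangle+\mathcal P(Y,s).
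$$
Again by minimality, $\sum_i|\II(e_i,Y)|^2=\mathfrak a$. We apply the Cauchy--Schwarz inequality to the sum and to $\mathcal P$, and then once more to the result:
\begin{align*}
|\dv S-S(V,\cdot)|^2&\leq\left(\sqrt{\mathfrak a}\,|\nabla s-V\otimes s|+\sqrt{1-K-\mathfrak a}\,\sqrt{\mathcal P(s,s)}\right)^2\\
&\leq\left(\frac{\mathfrak a}k+1-K-\mathfrak a\right)\left(k\,|\nabla s-V\otimes s|^2+\mathcal P(s,s)\right).
\end{align*}
Since $\mathfrak a\leq w-\mu<w-\beta$, we have $\frac{\mathfrak a}k-\mathfrak a=\frac{\beta\mathfrak a}{w-\beta}\leq\mu$. So the first factor on the right is at most $w$.

Now $-K-\dv V=w$, and Proposition \ref{prop2} yields
$$
\ins|\II^s|^2\leq\ins\left(k\,|\nabla s-V\otimes s|^2+\mathcal P(s,s)\right).
$$
Substituting in \eqref{Q}, we obtain \eqref{step2}.

\medskip
{\bf Step 3.}\\
Here we attach to $s$ an auxiliary function, which determines $V$. For $\eps>0$ let $\rho=(|s|^2+\eps^2)^{1/2}$. Let $\psi\in C^\infty(\Sigma)$ solve the uniformly elliptic linear problem
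\begin{equation}\label{psi}
\dv\left(\frac{\nabla\psi}{k\rho^2}\right)=\Delta\log\rho+b\quad\mbox{in }\Sigma,\qquad\psi=0\quad\mbox{on }\pa\Sigma,
\end{equation}
and put
$$
V=\frac{\nabla\rho}\rho-\frac{\nabla\psi}{k\rho^2}.
$$
Then $-\dv V=b$, so \eqref{step2} applies. From $\langle\nabla s,s\rangle=\rho\nabla\rho$ and $|s|\leq\rho$ we get $|\nabla\rho|\leq|\nabla s|$ and
$$
|\nabla s-V\otimes s|^2\leq|\nabla s|^2-|\nabla\rho|^2+|\nabla\rho-\rho V|^2.
$$
As $k<1$ and $\nabla\rho-\rho V=\nabla\psi/(k\rho)$, it follows that
\begin{equation}\label{J}
Q(s)+2\ins|s|^2\geq J:=\ins\left(|\nabla\rho|^2-\frac{|\nabla\psi|^2}{k\rho^2}\right).
\end{equation}
Testing \eqref{psi} with $\psi$ gives
$$
\ins\left(\frac{|\nabla\psi|^2}{k\rho^2}-\frac{\nabla\rho\cdot\nabla\psi}{\rho}+b\psi\right)=0.
$$
We add twice this identity to $J$. With $\chi=\frac12\rho^2-\psi$, the result is
\begin{equation}\label{J2}
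J=\ins\left(\frac1{\rho^2}\Big(|\nabla\chi|^2+\frac{1-k}k|\nabla\psi|^2\Big)+2b\psi\right).
\end{equation}

\medskip
{\bf Step 4.}\\
It remains to compare \eqref{J2} with \eqref{weighted}. Write $\psi=\psi^+-\psi^-$ with $\psi^\pm=\max\{\pm\psi,0\}$, and let
$$
r=(\rho^2+2\psi^-)^{1/2}.
$$
This function is Lipschitz, $r\geq\rho$, and $r=\eps$ on $\pa\Sigma$. Moreover $r\nabla r=\nabla\chi+\nabla\psi^+$. By the Cauchy--Schwarz inequality,
$$
\frac\beta w|\nabla r|^2=\frac{1-k}{r^2}|\nabla\chi+\nabla\psi^+|^2\leq\frac1{\rho^2}\Big(|\nabla\chi|^2+\frac{1-k}k|\nabla\psi|^2\Big).
$$
Let $y=\sqrt{2\psi^-}$, so that $r^2=\rho^2+y^2$ and $2b\psi\geq-by^2$. Then \eqref{J2}, and \eqref{weighted} applied to $r-\eps$, give
$$
J\geq\ins\left(\Theta(r-\eps)^2-by^2\right).
$$
Since $r\leq\rho+y$ and $\Theta>b$, the integrand is at least
$$
\Theta\rho^2-2\Theta\eps\rho+(\Theta-b)y^2-2\Theta\eps y\geq\Theta\rho^2-2\Theta\eps\rho-\frac{\Theta^2\eps^2}{\Theta-b}.
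$$
The last expression does not involve $\psi$, and it converges uniformly to $\Theta|s|^2$ as $\eps\to0$. Together with \eqref{J}, this proves \eqref{goal} and the theorem.\hfill$\square$

\section{Application to the Plateau problem.}\label{sec4}

In this section $\M$ and $\Gamma$ are as in Theorem \ref{thm2}, and we write $L=L(\Gamma)$ and $\mathcal T=\mathcal T(\Gamma)$. Since $\mathcal T>0$, the assumption \eqref{nit} gives
\begin{equation}\label{nit2}
L<2\pi,\qquad\mathcal T\leq2\sqrt{4\pi^2-L^2}.
\end{equation}
We follow Nitsche's strategy: all the solutions are strict local minima, and two of them would produce a mountain pass solution which is not. For the mountain pass principle in the Euclidean Plateau problem, see \cite{Shi}, \cite{Str}. We give a proof in our setting.

\medskip
Let $d$ be the distance of $\M$ and $d_p=d(p,\cdot)$. By the Hessian comparison theorem,
\begin{equation}\label{hess}
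\nabla^2\cos d_p\leq-\cos d_p\,\langle\cdot,\cdot\rangle\quad\mbox{on }\{d_p<\pi\}.
\end{equation}
Let $q_0,q_1$ split $\Gamma$ into two arcs of equal length. Let $p$ be the midpoint of the shortest geodesic joining them, and $\delta\leq L/2$ the length of this geodesic. For $x\in\Gamma$ put $d_j=d(x,q_j)$, so that $d_0+d_1\leq L/2$ and $|d_0-d_1|\leq\delta$. Along the geodesic we have $d_x\leq L/2<\pi$, and \eqref{hess} gives
$$
\cos d(x,p)\geq\frac{\cos d_0+\cos d_1}{2\cos(\delta/2)}\geq\cos\frac{d_0+d_1}2\geq\cos\frac L4 .
$$
Therefore $\Gamma$ lies in the interior of the ball $B=\{d_p\leq R_0\}$, for any fixed $R_0\in(L/4,\pi/2)$.

For a map $Z$ from $D$ to $\M$, let $G_Z$ be the matrix with entries $\langle\pa_iZ,\pa_jZ\rangle$. Let $G_Z^\circ$ be its trace free part, and let $E(Z)=\frac12\int_D\tr G_Z\,dxdy$ be the energy. We will use three classical results.

\smallskip
$(a)$ (\cite{HH}, \cite[Chapter 2]{DHT}.) A minimal disc spanning $\Gamma$ is smooth on $\ov D$. It has finitely many branch points, and those on $\pa D$ have even order. If $\nu$ is the number of branch points, then the Gauss--Bonnet formula gives
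\begin{equation}\label{GB}
2\pi(1+\nu)\leq\mathcal T+\ins K.
\end{equation}

$(b)$ (\cite{HKW}, \cite{JK}.) Among the $H^1$ maps from $D$ to $B$ with a given continuous trace, the energy has a unique minimizer. It is harmonic, smooth in $D$ and continuous on $\ov D$. Any two harmonic maps $Z_1,Z_2:D\to B$ which are continuous on $\ov D$ satisfy
\begin{equation}\label{JK}
\sup_Dd(Z_1,Z_2)\leq C(R_0)\sup_{\pa D}d(Z_1,Z_2).
\end{equation}
Uniform limits of such maps are harmonic, and the convergence is smooth on compact subsets of $D$.

\smallskip
$(c)$ (\cite{GP}, and \cite[Chapter 4]{Gh} for manifolds.) Let $\mathcal E$ be a $C^1$ function on a complete connected Finsler manifold. Let $c$ be the infimum of $\max\mathcal E$ over the paths joining two points $a^0$ and $a^1$. Let $\mathcal F$ be a closed set which meets all these paths, contains neither $a^0$ nor $a^1$, and on which $\mathcal E\geq c$. Then there is a sequence $a_j$ with $\mathcal E(a_j)\to c$, $\|d\mathcal E(a_j)\|\to0$ and $\dist(a_j,\mathcal F)\to0$.

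\begin{lemma}\label{lem1}
A minimal disc spanning $\Gamma$ has area less than $2\pi$ if and only if it is contained in $B$. In that case it has no branch points and is strictly stable.
\end{lemma}

\begin{proof}
Let $X$ be such a disc, and let $\Sigma$ denote $\ov D$ with the induced metric $g$. Away from the branch points $K\leq1$.

Suppose first that $|\Sigma|<2\pi$. Theorem \ref{AB} gives $|\Sigma|\leq2\pi-\sqrt{4\pi^2-L^2}$, and so $\mathcal T+2|\Sigma|\leq4\pi$ by \eqref{nit2}. Then \eqref{GB} implies that $\nu=0$ and that
$$
\ins(2-K)\leq2|\Sigma|+\mathcal T-2\pi\leq2\pi.
$$
As $\Sigma$ is not a unit hemisphere, it is strictly stable by Theorem \ref{thm1}.

To see that the disc lies in $B$, let $h=d_p\circ X$ and $f=\cos\min\{h,\pi\}$. By \eqref{hess} and minimality, $\Delta f\leq-2f$ on $\{h<\pi\}$. We test this inequality with $f^-\zeta(h)$. Here $\zeta$ equals $1$ on $[0,\pi-2\eps]$, vanishes on $[\pi-\eps,\infty)$ and is linear in between. The term containing $\zeta'$ is bounded by $2|\{\pi-2\eps<h<\pi-\eps\}|$, which tends to zero with $\eps$. Hence
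$$
\ins|\nabla f^-|^2\leq2\ins(f^-)^2.
$$
Proposition \ref{prop1}, with $w\equiv2\pi/|\Sigma|>1$, forces $f^-=0$. So $f$ is superharmonic, and $f\geq\cos R_0$ by the minimum principle.

Conversely, suppose that $X(\ov D)\subset B$, and now let $f=\cos(d_p\circ X)/\cos R_0$. Then $f\geq1$ and $\Delta f\leq-2f$. For $t\in[0,\frac12]$ put $f_t=1-t+tf$ and $g_t=f_t^{-2}g$. The boundary length of $g_t$ is at most $L<2\pi$, and its curvature is
$$
f_t^2K+f_t\Delta f_t-|\nabla f_t|^2\leq f_t^2-2tff_t=(1-t)^2-t^2f^2\leq1.
$$
By Theorem \ref{AB}, the area of $g_t$ is never equal to $2\pi$. For $t=\frac12$ the curvature is non positive, so the area is at most $L^2/4\pi<\pi$. By continuity in $t$ we get $|\Sigma|<2\pi$.
\end{proof}

Fix a smooth diffeomorphism $\gamma:\pa D\to\Gamma$. Let $\mathcal C$ be the set of harmonic maps $D\to B$ which have finite energy, are continuous on $\ov D$, send $\pa D$ monotonically onto $\Gamma$, and agree with $\gamma$ at $1$, $i$ and $-1$. Each minimal disc spanning $\Gamma$ in $B$ has exactly one representative in $\mathcal C$.

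We endow $\mathcal C$ with the uniform distance. By the Courant--Lebesgue lemma and $(b)$, the sets $\{Z\in\mathcal C:E(Z)\leq C\}$ are compact, and $E$ is lower semicontinuous.

\begin{lemma}\label{lem2}
Every minimal disc $X\in\mathcal C$ is a strict local minimum of $E$ in $\mathcal C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem1}, $X$ is a strictly stable immersion of $\ov D$. Let $\mathrm{Exp}$ be the exponential map of an auxiliary metric on $\M$ for which $\Gamma$ is a geodesic. Let $\mathcal H$ be the space of $H^1$ vector fields along $X$ which are tangent to $\Gamma$ on $\pa D$. An $H^1$ map which is uniformly close to $X$ and sends $\pa D$ to $\Gamma$ can be written as $\mathrm{Exp}_X\eta$, with $\eta\in\mathcal H$ and $\|\eta\|_\infty$ small.

The energy density of $\mathrm{Exp}_X\eta$ is a polynomial of degree two in $\nabla\eta$, with coefficients depending smoothly on $(z,\eta)$. The first variation vanishes, because $X$ is harmonic and conformal. Hence
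\begin{equation}\label{taylor}
E(\mathrm{Exp}_X\eta)=E(X)+\tfrac12\mathcal Q(\eta)+O\big(\|\eta\|_\infty\|\eta\|_{H^1}^2\big),
\end{equation}
where the quadratic form $\mathcal Q(\eta)$ equals $\int|\nabla\eta|^2$ up to terms bounded by $C\int|\eta|(|\eta|+|\nabla\eta|)$.

For smooth $\eta$, the second variation of the area along $t\mapsto\mathrm{Exp}_X(t\eta)$ is $Q(\eta^\perp)$, since the motion of the boundary can be undone by diffeomorphisms of $\ov D$. The difference between energy and area is the integral of $\frac12\tr G-\sqrt{\det G}$. Its second variation is $2\ins|S_\eta|^2$, where $S_\eta$ is the symmetric trace free part of the tensor $\langle\nabla_{e_i}\eta,e_j\rangle$. By density,
$$
\mathcal Q(\eta)=Q(\eta^\perp)+2\ins|S_\eta|^2\qquad\mbox{for all }\eta\in\mathcal H.
$$
So $\mathcal Q\geq0$. If $\mathcal Q(\eta)=0$, then $\eta^\perp=0$ and $\eta$ is the image under $dX$ of a holomorphic vector field tangent to $\pa D$. These fields form a three dimensional space $\mathcal N$, generated by the action of $\mathrm{Aut}(D)$. Let $\Pi$ be the $L^2$ projection onto $\mathcal N$. By Rellich's theorem there is $c_0>0$ such that $\mathcal Q(\eta)\geq c_0\|\eta\|_{H^1}^2$ whenever $\Pi\eta=0$.

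Let $Z\in\mathcal C$ be close to $X$. For $h\in\mathrm{Aut}(D)$ near the identity, write $Z\circ h=\mathrm{Exp}_X\eta_h$. When $Z=X$, the map $h\mapsto\Pi\eta_h$ is a local diffeomorphism which vanishes at the identity. In general it is a continuous and uniformly small perturbation of that map. By the Brouwer degree, there is $h$ such that $\Pi\eta_h=0$, and $\|\eta_h\|_\infty$ is as small as we wish if $Z$ is close enough to $X$.

Then \eqref{taylor} gives $E(Z)=E(Z\circ h)>E(X)$, unless $Z\circ h=X$. In the latter case $h$ fixes $1$, $i$ and $-1$, and so $Z=X$.
\end{proof}

\begin{lemma}\label{lem3}
Let $X_j\in\mathcal C$ have bounded energy and satisfy $\int_D|G^\circ_{X_j}|\to0$. Then a subsequence converges in $\mathcal C$ to a minimal disc $X$, and along it $E(X_j)\to E(X)$.
\end{lemma}

\begin{proof}
A subsequence converges in $\mathcal C$, and smoothly inside $D$. The limit $X$ is therefore weakly conformal. We only have to exclude that energy concentrates at $\pa D$.

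The function $\omega=\frac12\dist(\cdot,\Gamma)^2$ is smooth near $\Gamma$, and on $\Gamma$ its Hessian is the projection onto the normal space. The smaller eigenvalue of $G_Z$ is at least $\frac12|dZ|^2-|G_Z^\circ|$. Hence, wherever a map $Z$ takes values in a thin tube around $\Gamma$,
$$
\tfrac14|dZ|^2-|G_Z^\circ|\leq\sum_i\nabla^2\omega(\pa_iZ,\pa_iZ)\leq2|dZ|^2.
$$
Let $0\leq\zeta\leq1$ be a smooth function, equal to $1$ near $\pa D$ and supported in $\{|z|\geq r_0\}$. We take $r_0$ so close to $1$ that $X$, and $X_j$ for large $j$, send this annulus into the tube. For $Z=X$ or $Z=X_j$, the field $\zeta\,(\nabla\omega)\circ Z$ is bounded and belongs to $H^1_0$. Testing the harmonic map equation with it, we find
$$
\int_D\zeta\sum_i\nabla^2\omega(\pa_iZ,\pa_iZ)=-\int_D\nabla\zeta\cdot\nabla(\omega\circ Z).
$$
The right hand side passes to the limit as $j\to\infty$, because $\nabla\zeta$ has compact support in $D$. Thus
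$$
\limsup_{j\to\infty}\int_D\zeta|dX_j|^2\leq8\int_{\{|z|\geq r_0\}}|dX|^2,
$$
and the last integral tends to zero as $r_0\to1$.
\end{proof}

{\bf The proof of Theorem \ref{thm2}.}\\
By Lemma \ref{lem1}, we have to show that $\mathcal C$ contains exactly one minimal disc.

Let $\mathcal A$ be the set of measurable maps $a$ from $D$ to the positive symmetric $2\times2$ matrices of determinant one, with $a$ bounded. This is the space of bounded conformal structures on $D$. It is a complete connected Finsler manifold for the norm $\|a^{-1/2}\dot a\,a^{-1/2}\|_{L^\infty}$. The associated distance is the essential supremum of the pointwise hyperbolic distances.

By the measurable Riemann mapping theorem \cite{Ahl}, for each $a\in\mathcal A$ there is a unique quasiconformal homeomorphism $\phi_a$ of $\ov D$ which fixes $1,i,-1$ and satisfies
$$
D\phi_a\,a\,D\phi_a^T=(\det D\phi_a)\,\mathrm{Id}.
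$$
Put $E_a(Y)=\frac12\int_D\tr(aG_Y)$, so that $E_a(Z\circ\phi_a)=E(Z)$. By $(b)$, $E_a$ has a unique minimizer $Y_a$ among the $H^1$ maps into $B$ with trace $\gamma$. Moreover $X_a=Y_a\circ\phi_a^{-1}$ belongs to $\mathcal C$. We define
$$
\mathcal E(a)=E_a(Y_a)=E(X_a),
$$
and record three properties.

\smallskip
$(i)$ {\it If $\dist(a_j,a_j')\to0$ and $X_{a_j}\to X$ in $\mathcal C$, then $X_{a_j'}\to X$. In particular $a\mapsto X_a$ is continuous.}\\
The normalized maps $\phi_{a_j}\circ\phi_{a_j'}^{-1}$ have dilatation tending to $1$, so they converge uniformly to the identity. On $\pa D$ we have $X_{a_j'}=X_{a_j}\circ\phi_{a_j}\circ\phi_{a_j'}^{-1}$, and \eqref{JK} applies.

\smallskip
$(ii)$ {\it $\mathcal E$ is of class $C^1$ and $\|d\mathcal E(a)\|=\frac12\int_D|G^\circ_{X_a}|$.}\\
If $a'\to a$, then $Y_{a'}$ is a minimizing family for $E_a$. By uniqueness it converges weakly to $Y_a$. The energies converge too, so the convergence is strong in $H^1$. Since
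$$
E_{a'}(Y_{a'})-E_a(Y_{a'})\leq\mathcal E(a')-\mathcal E(a)\leq E_{a'}(Y_a)-E_a(Y_a),
$$
we conclude that $\mathcal E$ is $C^1$, with $d\mathcal E(a)\dot a=\frac12\int_D\tr(\dot a\,G_{Y_a})$. Here $\dot a=a^{1/2}ha^{1/2}$, where $h$ is any bounded symmetric trace free field. Thus $\|d\mathcal E(a)\|=\frac12\int_D|(a^{1/2}G_{Y_a}a^{1/2})^\circ|$, and the change of variables $\phi_a$ gives the formula.

\smallskip
$(iii)$ {\it Every minimal disc $X\in\mathcal C$ equals $X_a$ for some $a$.}\\
By Lemma \ref{lem1}, $X^{-1}\circ\gamma$ is an orientation preserving diffeomorphism of $\pa D$. It extends to a diffeomorphism of $\ov D$, which is $\phi_a$ for some $a$. Then $X$ and $X_a$ agree on $\pa D$, and hence on $D$ by \eqref{JK}.

\smallskip
Ekeland's principle provides a minimizing sequence for $\mathcal E$ with $\|d\mathcal E\|\to0$. By $(ii)$ and Lemma \ref{lem3}, the set $\mathcal C$ contains a minimal disc.

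Assume now that it contains two distinct ones, $X_{a^0}$ and $X_{a^1}$, and define $c$ as in $(c)$. By Lemma \ref{lem2} and the compactness of the sublevels, the infimum of $E$ on a small metric sphere of $\mathcal C$ centred at $X_{a^0}$ is larger than $E(X_{a^0})$. The same holds for $X_{a^1}$. By $(i)$, the image in $\mathcal C$ of any path from $a^0$ to $a^1$ meets both spheres. Therefore
$$
c>\max\{\mathcal E(a^0),\mathcal E(a^1)\}.
$$
Let $\mathcal U$ be the path component of the open set $\{\mathcal E<c\}$ which contains $a^0$. It is open, and $a^1\notin\mathcal U$ by the definition of $c$. Its boundary $\mathcal F$ meets every path from $a^0$ to $a^1$, and $\mathcal E=c$ on $\mathcal F$. So $(c)$ gives sequences $a_j\in\mathcal A$ and $a_j'\in\mathcal U$ with
$$
\mathcal E(a_j)\to c,\qquad\|d\mathcal E(a_j)\|\to0,\qquad\dist(a_j,a_j')\to0.
$$
By Lemma \ref{lem3}, along a subsequence $X_{a_j}$ converges to a minimal disc $X\in\mathcal C$ with $E(X)=c$. By $(i)$ we also have $X_{a_j'}\to X$. But $E(X_{a_j'})<c$ for every $j$, which contradicts Lemma \ref{lem2}.\hfill$\square$

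\section{Examples.}\label{sec5}

We write \eqref{hyp} in the form $\kappa|\Sigma|+\ins(\kappa-K)\leq2\pi$. Both terms are non negative. The first two examples show that neither of them can be multiplied by a constant smaller than one, even in the three-sphere.

\bigskip
{\bf Example 1.}\\
Let $\Sigma$ be a cap in a totally geodesic $\mathbb S^2\subset\mathbb S^n$, with $\kappa=1$. Then $K\equiv1$, $\II\equiv0$ and $Q(s)=\ins(|\nabla s|^2-2|s|^2)$, on a normal bundle which is trivial and flat. For the hemisphere $\lambda_1(\Sigma)=0$, so equality in \eqref{main} does occur. Every larger cap is unstable.

\bigskip
{\bf Example 2.}\\
Fix $R>1$. For small $\kappa\geq0$, let $u_\kappa$ be the radial solution of
$$
\Delta u=8e^{-u}-2\kappa e^u\quad\mbox{in }\{|z|\leq R\},\qquad u(0)=0.
$$
It depends continuously on $\kappa$, and $e^{u_0}=(1+|z|^2)^2$. The metric $e^{u_\kappa}|dz|^2$ and the tensor $2\re(dz^2)$ satisfy the Gauss and Codazzi equations. They define a minimal disc $\Sigma_\kappa$ in the three dimensional space form of curvature $\kappa$. For $\kappa=0$ it is a piece of Enneper's surface. On $f$ times the unit normal, the second variation is
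$$
\int_{\{|z|<R\}}\left(|\nabla f|^2-(8e^{-u_\kappa}+2\kappa e^{u_\kappa})f^2\right)dxdy.
$$
When $\kappa=0$, the Jacobi field $\frac{1-|z|^2}{1+|z|^2}$ vanishes on $\{|z|=1\}$, so $\Sigma_0$ is unstable. Hence $\Sigma_\kappa$ is unstable for small $\kappa>0$. As $\kappa\to0$,
$$
\kappa|\Sigma_\kappa|\to0,\qquad\int_{\Sigma_\kappa}(\kappa-K)\to\frac{4\pi R^2}{1+R^2},
$$
and the last number is arbitrarily close to $2\pi$ when $R$ is close to $1$.

\bigskip
{\bf Example 3.}\\
We turn to the constants in \eqref{nit}. For each $\eps>0$ there are smooth Jordan curves in $\R^3$ with total curvature less than $4\pi+\eps$ which bound several minimal discs, see \cite{Boh}. After a dilation, the length and the areas are as small as we like. So $16\pi^2$ cannot be increased.

The coefficient of $L(\Gamma)^2$ cannot be decreased either. Let $\Gamma\subset\mathbb S^2\subset\mathbb S^n$ be a small non geodesic perturbation of a great circle, dividing $\mathbb S^2$ into two parts of equal area. Then $\mathcal T(\Gamma)$ is close to $0$ and $L(\Gamma)$ is close to $2\pi$.

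Suppose that a minimal disc of area less than $2\pi$ spans $\Gamma$. By \eqref{GB} it has no branch points. The coordinates of $\R^{n+1}$ which vanish on $\mathbb S^2$ solve $\Delta x+2x=0$ on the disc with zero boundary values, so they vanish by Proposition \ref{prop1}. The disc then lies in $\mathbb S^2$ and covers one of the two parts, which is impossible. Thus the conclusion of Theorem \ref{thm2} fails for $\Gamma$.

\bigskip
{\bf Example 4.}\\
Let $\M$ be the product of the unit two-sphere with a circle of length $\eps$, so that $\kappa=1$. Let $\Sigma$ be the product of an arc of great circle, of length $\frac32\pi$, with that circle. This annulus is flat and totally geodesic, and $\ins(2\kappa-K)=3\pi\eps$ is arbitrarily small. It is unstable, because the arc contains a pair of conjugate points.

\begin{thebibliography}{99}

\bibitem{Ahl} L.V. Ahlfors, Lectures on Quasiconformal Mappings, Van Nostrand, Princeton, 1966.

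\bibitem{Ale} A.D. Alexandrov, Die innere Geometrie der konvexen Fl\"achen, Berlin, 1955.

\bibitem{ALLS} S. Alvarez, T. Lefeuvre, B. Lowe, G.A. Smith, {\em Stability and uniqueness of minimal disks in non-constant curvature}, preprint arXiv:2609.29542.

\bibitem{Band0} C. Bandle, {\em On a differential inequality and its applications to geometry}, Math. Z. {\bf 147} (1976), 253--261.

\bibitem{Band} C. Bandle, Isoperimetric Inequalities and Applications, Pitman, Boston, 1980.

\bibitem{BdC1} J.L. Barbosa, M. do Carmo, {\em On the size of a stable minimal surface in $\R^3$}, Amer. J. Math. {\bf 98} (1976), 515--528.

\bibitem{BdC2} J.L. Barbosa, M. do Carmo, {\em Stability of minimal surfaces and eigenvalues of the Laplacian}, Math. Z. {\bf 173} (1980), 13--28.

\bibitem{BC} D. Bartolucci, D. Castorina, {\em On a singular Liouville-type equation and the Alexandrov isoperimetric inequality}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 19} (2019), 35--64.

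\bibitem{Bern} B. Berndtsson, {\em An introduction to things $\ov\pa$}, in: Analytic and Algebraic Geometry, IAS/Park City Math. Ser. {\bf 17}, Amer. Math. Soc., 2010.

\bibitem{Boh} R. B\"ohme, {\em New results on the classical problem of Plateau on the existence of many solutions}, S\'eminaire Bourbaki 1981/82, Ast\'erisque {\bf 92--93} (1982).

\bibitem{Bol} G. Bol, {\em Isoperimetrische Ungleichungen f\"ur Bereiche auf Fl\"achen}, Jber. Deutsch. Math. Verein. {\bf 51} (1941), 219--257.

\bibitem{DHT} U. Dierkes, S. Hildebrandt, A.J. Tromba, Regularity of Minimal Surfaces, Springer, 2010.

\bibitem{EM} N. Ejiri, M. Micallef, {\em Comparison between second variation of area and second variation of energy of a minimal surface}, Adv. Calc. Var. {\bf 1} (2008), 223--239.

\bibitem{EWW} T. Ekholm, B. White, D. Wienholtz, {\em Embeddedness of minimal surfaces with total boundary curvature at most $4\pi$}, Ann. of Math. {\bf 155} (2002), 209--234.

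\bibitem{Gh} N. Ghoussoub, Duality and Perturbation Methods in Critical Point Theory, Cambridge Univ. Press, 1993.

\bibitem{GP} N. Ghoussoub, D. Preiss, {\em A general mountain pass principle for locating and classifying critical points}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 6} (1989), 321--330.

\bibitem{HH} E. Heinz, S. Hildebrandt, {\em Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. {\bf 23} (1970), 371--377.

\bibitem{HKW} S. Hildebrandt, H. Kaul, K.-O. Widman, {\em An existence theorem for harmonic mappings of Riemannian manifolds}, Acta Math. {\bf 138} (1977), 1--16.

\bibitem{HO} D. Hoffman, R. Osserman, {\em The area of the generalized Gaussian image and the stability of minimal surfaces in $S^n$ and $\R^n$}, Math. Ann. {\bf 260} (1982), 437--452.

\bibitem{Hor} L. H\"ormander, {\em $L^2$ estimates and existence theorems for the $\ov\pa$ operator}, Acta Math. {\bf 113} (1965), 89--152.

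\bibitem{JK} W. J\"ager, H. Kaul, {\em Uniqueness and stability of harmonic maps and their Jacobi fields}, Manuscripta Math. {\bf 28} (1979), 269--291.

\bibitem{LJ} X. Li-Jost, {\em Uniqueness of minimal surfaces in Euclidean and hyperbolic $3$-space}, Math. Z. {\bf 217} (1994), 275--285.

\bibitem{Mic} M. Micallef, {\em Stable minimal surfaces in Euclidean space}, J. Differential Geom. {\bf 19} (1984), 57--84.

\bibitem{Nit} J.C.C. Nitsche, {\em A new uniqueness theorem for minimal surfaces}, Arch. Rational Mech. Anal. {\bf 52} (1973), 319--329.

\bibitem{Sak} M. Sakaki, {\em Estimates on the stability of minimal surfaces and harmonic maps}, J. Math. Soc. Japan {\bf 41} (1989), 641--650.

\bibitem{Shi} M. Shiffman, {\em The Plateau problem for non-relative minima}, Ann. of Math. {\bf 40} (1939), 834--854.

\bibitem{Str} M. Struwe, Plateau's Problem and the Calculus of Variations, Princeton Univ. Press, 1988.

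\end{thebibliography}
\end{document}
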